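\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\numberwithin{equation}{subsection}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{examples}[subsection]{Examples}
\newcommand{\parag}{\refstepcounter{subsection}\par\medskip\noindent
{\rm (\thesubsection)\hspace{0.2cm}}}
\newcommand{\eref}[1]{{\rm(\ref{#1})}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\title[Singular points and the Picard number]
{Singular points and the Picard number of log Fano and log
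Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a log canonical projective surface with nef anti-log
canonical divisor has at most $\rho+15$ singular points, where
$\rho$ is the rank of the group of Weil divisors modulo numerical
equivalence. The constant is optimal. This proves a conjecture of
J.~Liu and L.~Xie. We also give negative answers to their two
questions on Fano varieties of higher dimension.
\end{abstract}

\maketitle

\section*{Introduction}
We study the number $n(X)$ of singular points of a complex
projective surface $X$ which has a log canonical boundary $B$ such
that $-(K_X+B)$ is nef. For log del Pezzo surfaces of Picard number
one, Keel and McKernan \cite{KeM} proved that $n(X)\le 5$, and
Belousov \cite{Be} obtained the sharp bound $n(X)\le 4$. Liu and Xie
\cite{LX} considered arbitrary Picard numbers. Their bounds are
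$2\rho(X)+2$ for log del Pezzo surfaces and $\max\{2\rho(X)+10,16\}$
in general. The factor $2$ appears because an extremal contraction
can remove two singular points. It also appears in the orbifold
Bogomolov--Miyaoka inequality, where a node has weight $1/2$.
Nevertheless, Liu and Xie conjectured that $n(X)\le\rho(X)+C$ for an
absolute constant $C$ \cite[Sect.~4]{LX}.

We prove this conjecture with $C=15$ (Theorem~\ref{main}). Kummer
surfaces show that no smaller constant is possible, and toric
surfaces show the same for the coefficient of $\rho(X)$. The idea is
to estimate the difference $n-\rho$ over a whole fiber at once,
instead of following the steps of the MMP. Adjunction bounds the
contribution of one fiber independently of the number of its
components. The canonical bundle formula, which was applied to Mori
fiber spaces in \cite{LX}, bounds the number of fibers that
contribute. As in \cite{KeM} and \cite{Sh}, pairs having a divisor of
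log discrepancy zero are treated separately. We do not determine the
best constant for log del Pezzo surfaces alone; it is at least $4$
\cite[Sect.~4]{LX}.

Liu and Xie also asked whether the dimension and the Picard number of
a klt Fano variety bound the number of its isolated non-terminal
points, or the number of its singularities of codimension two
\cite[Sect.~5]{LX}. Neither is bounded in any dimension $\ge 3$, even
for $\QQ$-factorial varieties of Picard number one
(Theorem~\ref{higher}).

Section~1 lists the known facts that we use. In Section~2 we define
the excess of a tree of curves and estimate it. Surfaces with a
ruling are considered in Section~3, and the main theorem is proved in
Section~4. Section~5 contains the higher dimensional examples.
Surfaces with numerically trivial canonical divisor require a
different argument, which is given in the Appendix.

\section{Preliminaries}
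\subsection*{Notation}
The ground field is $\CC$, and the terminology is that of \cite{KoM}.
Surfaces are normal and projective. For a surface $X$ we write
\par\smallskip\noindent
\begin{tabular}{lp{10.5cm}}
$n(X)$& the number of singular points;\\
$\rho(X)$& the Picard number of a resolution minus the number of its
exceptional curves;\\
$\delta(X)$& the difference $n(X)-\rho(X)$.
\end{tabular}
\par\smallskip\noindent
Thus $\rho(X)$ is the rank of the group of Weil divisors modulo
numerical equivalence. It is the usual Picard number if $X$ is
$\QQ$-factorial, in particular if $X$ is klt. Boundaries have
rational coefficients; by \cite[Lemma~3.1]{LX} this does not restrict
the class of surfaces under consideration. A \textit{ruling} is a
morphism onto a smooth curve with general fiber $\PP^1$.

\begin{definition}
A pair $(X,B)$ consisting of a surface and a boundary is
\textit{anti-nef} if it is lc and $-(K_X+B)$ is nef.
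\end{definition}

\begin{theorem}[\cite{Be}]
\label{four}
If $X$ is a klt surface, $-K_X$ is ample and $\rho(X)=1$, then
$n(X)\le 4$.
\end{theorem}

\begin{proposition}[{\cite[3.3.2]{Pr}, see also \cite[Sect.~3]{LX}}]
\label{connect}
The non-klt locus of an anti-nef pair $(X,B)$ has at most two
connected components. In particular, $X$ has at most two non-klt
points.
\end{proposition}

The second assertion follows from the first because $B$ cannot pass
through a non-klt point of $X$ \cite[4.2]{KoM}.

\parag
\label{setup}
Let $(X,B)$ be an anti-nef pair such that $X$ is klt, and let
$\pi\colon W\to X$ be the minimal resolution. Put
\[
K_W+\Theta=\pi^*(K_X+B),\qquad N:=-(K_W+\Theta).
\]
Then $\Theta$ is a boundary and $N$ is nef. For a curve $C\subset W$
we denote by $a(C)$ its log discrepancy, so that $C$ has coefficient
$1-a(C)$ in $\Theta$ and $0\le a(C)\le 1$. We say that $C$ is
\textit{black} if it is contracted by $\pi$, and \textit{white}
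otherwise. Black curves have self-intersection $\le -2$.

\parag
\label{fibers}
Suppose that $W$ has a ruling. For a fiber $F=\sum m_EE$ put
\[
b(F):=\max_{E\subset F}\bigl(1-a(E)/m_E\bigr).
\]
Since $a(E)\le 1$, we have
\begin{equation}
\label{eq-mult}
b(F)\ge 1-1/m_E\quad\text{for every}\ E\subset F.
\end{equation}
By the canonical bundle formula for generalized pairs
\cite[Theorem~1.4]{Fi}, the trivial divisor $K_W+\Theta+N$ is
$\QQ$-linearly equivalent to the pull-back of $K_Z+B_Z+M_Z$. Here $Z$
is the base, $\deg M_Z\ge 0$, and the coefficient of $B_Z$ at a point
is one minus the lc threshold of the corresponding fiber $F$ with
respect to $(W,\Theta)$. This coefficient is at least $b(F)$.
Therefore
\begin{equation}
\label{eq-base}
\sum\nolimits_F b(F)\le 2
\end{equation}
(cf. \cite[Lemma~3.4]{LX}). Further, let $H$ be the sum of $N$ and of
the horizontal part of $\Theta$. The \textit{mass} of a set $G$ of
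components of $F$ is
\[
\mu(G):=\sum_{E\subset G}m_E\,H\cdot E.
\]
All terms are non-negative, and $\mu(F)=-K_W\cdot F=2$.

\section{The excess of a tree}
Throughout this section we use the notation of \eref{setup}.

\begin{definition}
A \textit{tree} is a reduced simple normal crossing divisor $T\subset
W$ with rational components whose dual graph is a tree. We require
that $T$ be either negative definite or the support of a fiber of a
ruling. The \textit{excess} $\delta(T)$ is the number of connected
components of the black part of $T$ minus the number of white curves
in $T$.
\end{definition}

\begin{definition}
A \textit{branch} attached to a curve $C$ is a negative definite tree
$\beta$ such that $C\not\subset\beta$ and $C\cdot\beta=1$. Its
\textit{root} is the component $U$ which meets $C$. The connected
components of $\beta-U$ are branches attached to $U$; we call them
the \textit{subbranches} of $\beta$. Similarly, if $V$ is a component
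of a tree $T$, the connected components of $T-V$ are the
\textit{branches of $T$ at $V$}.

A branch $\beta$ is \textit{heavy} if $\delta(\beta)\ge 1$. It is
\textit{contractible} if it can be blown down to a smooth point at
which the image of $C$ is smooth.
\end{definition}

\begin{example}
Take the weighted blow-up of a smooth point with weights $(2,3)$. On
its minimal resolution we get a chain with self-intersections
$-3,-1,-2$, in which only the middle curve is white. This chain has
excess $1$. It is a heavy contractible branch attached to the
transform of a general curve through the point.
\end{example}

\parag
\label{recursion}
Let $\beta$ be a branch with root $U$ attached to $C$. Let $Z_\beta$
be the $\QQ$-divisor supported on $\beta$ such that $C+Z_\beta$ is
orthogonal to all components of $\beta$. Denote by $t(\beta)>0$ the
coefficient of $U$ in $Z_\beta$, and put
\begin{equation}
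\label{eq-c}
c(\beta):=1-a(U)+t(\beta)\,a(C)\ \ge\ t(\beta)\,a(C)\ \ge\ 0.
\end{equation}
This number plays the role of a coefficient of the different on $C$.

Let $V$ be a smooth rational curve with $V^2=-w$, and let
$V_1,\dots,V_k$ be distinct curves with $V\cdot V_i=1$, all different
from $V$. The equality $(K_W+\Theta+N)\cdot V=0$ reads
\begin{equation}
\label{eq-adj}
w\,a(V)+\sum\bigl(1-a(V_i)\bigr)+h=2,\qquad h\ge 0,
\end{equation}
where $h$ is the contribution of $N$ and of the remaining components
of $\Theta$. If $\beta_1,\dots,\beta_k$ are the branches of a tree
$T$ at $V$, this becomes
\[
\Bigl(w-\sum t(\beta_i)\Bigr)a(V)+\sum c(\beta_i)+h=2.
\]
The first factor equals $-(V+\sum Z_{\beta_i})^2$. Hence
\begin{equation}
\label{eq-vertex}
\sum c(\beta_i)\le 2,
\end{equation}
and the inequality is strict if $T$ is negative definite and
$a(V)>0$.

Now let $\beta_1,\dots,\beta_k$ be the subbranches of $\beta$, and
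let $U^2=-w$. Then $Z_\beta=t(\beta)(U+\sum Z_{\beta_i})$.
Intersecting this divisor with $U$ and applying \eref{eq-adj} to $U$,
we get
\begin{equation}
\label{eq-rec}
\frac1{t(\beta)}=w-\sum t(\beta_i),\qquad
1-c(\beta)=t(\beta)(1-\sigma),
\end{equation}
where $\sigma:=h+\sum c(\beta_i)$.

\begin{lemma}
\label{weights}
For any branch $\beta$ we have
\[
\delta(\beta)\ge 1\Rightarrow c(\beta)\ge \tfrac12,\qquad
\delta(\beta)\ge 2\Rightarrow c(\beta)\ge 1,\qquad
\delta(\beta)\ge 3\Rightarrow c(\beta)>1.
\]
Moreover, $c(\beta)\ge 1$ if $\beta$ is heavy and its root is white.
\end{lemma}
\begin{proof}
First we show that $c(\beta)\ge 1/2$ whenever the root $U$ is black.
If $a(U)\le 1/2$, this follows from the definition. Otherwise
$c(\beta_i)\ge t(\beta_i)/2$ by \eref{eq-c}. Since $w\ge 2$, we have
\[
1-\sigma\le \frac12\Bigl(w-\sum t(\beta_i)\Bigr)=\frac1{2t(\beta)},
\]
and \eref{eq-rec} gives the claim.

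Put $e(\beta):=\delta(\beta)$ if $U$ is white and
$e(\beta):=\delta(\beta)-1$ if $U$ is black. Then
\begin{equation}
\label{eq-e}
e(\beta)=\begin{cases}
\sum\delta(\beta_i)-1&\text{if $U$ is white},\\
\sum e(\beta_i)&\text{if $U$ is black}.
\end{cases}
\end{equation}
It remains to prove that $e(\beta)\ge 1$ implies $c(\beta)\ge 1$, and
that $e(\beta)\ge 2$ implies $c(\beta)>1$. By \eref{eq-rec} these
conclusions are equivalent to $\sigma\ge 1$ and $\sigma>1$,
respectively. We use induction on the number of components.

Let $U$ be white. If $\sum\delta(\beta_i)\ge 2$, then either two
subbranches are heavy or one has excess $\ge 2$, so $\sigma\ge 1$. If
$\sum\delta(\beta_i)\ge 3$, then either some subbranch has excess
$\ge 3$ or $\sigma\ge 3/2$, so $\sigma>1$.

Let $U$ be black. If $\sum e(\beta_i)\ge 1$, then $c(\beta_i)\ge 1$
for some $i$. If $\sum e(\beta_i)\ge 2$, then either $c(\beta_i)>1$
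for some $i$, or $c(\beta_i)\ge 1$ for two values of $i$.
\end{proof}

\begin{proposition}
\label{tree}
Let $T$ be a tree.
\begin{enumerate}
\item[(i)]
If $\delta(T)\ge 2$, then $T$ has at least three heavy branches at
some white component $V$.
\item[(ii)]
We have $\delta(T)\le 3$.
\item[(iii)]
If $T$ is negative definite and $(X,B)$ is klt, then
$\delta(T)\le 2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume that $\delta(T)\ge 2$. Then $T$ has a white component. At any
white component the excesses of the branches add up to
$\delta(T)+1\ge 3$.

Suppose that no branch of $T$, at any component, is heavy with white
root. Then \eref{eq-e} and induction give $e(\beta)\le 0$, and so
$\delta(\beta)\le 1$, for all branches of $T$. In this case any white
component satisfies (i).

Otherwise take a minimal heavy branch with white root, and let $V$ be
this root. As above, its subbranches have excess $\le 1$. At least
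two of them are heavy by \eref{eq-e}. If exactly two are heavy, then
the remaining branch of $T$ at $V$ is heavy too. This proves (i).

Now apply Lemma~\ref{weights} to the heavy branches at $V$. There are
at least three of them. If their total excess is $\ge 4$, then $\sum
c(\beta_i)\ge 2$. If it is $\ge 5$, then $\sum c(\beta_i)>2$. So (ii)
and (iii) follow from \eref{eq-vertex}.
\end{proof}

For contractible branches we need a better estimate. Consider the
non-decreasing function
\[
g(a):=\min\left\{1,\ \frac{1+3a}2,\ \frac{2+2a}3\right\}.
\]
Note that $g(a)>1/2$ for $a>0$, $g(1/4)=5/6$, and $g(1/2)=1$.

\begin{lemma}
\label{contractible}
If $\beta$ is a heavy contractible branch attached to $C$, then
$c(\beta)\ge g(a(C))$.
\end{lemma}
\begin{proof}
We argue by induction on the number of components and assume that
$c(\beta)<1$. By Lemma~\ref{weights} the root $U$ is black and
$e(\beta)=0$. From \eref{eq-adj} we have $w\,a(U)\le 1+a(C)$, whence
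\[
c(\beta)\ge 1-\frac{1+a(C)}w+t(\beta)\,a(C).
\]
Here $w\ge 2$, and $t(\beta)=Z_\beta\cdot C$ is the number of
blow-ups whose centers lie on transforms of $C$. The assertion
follows if $t(\beta)\ge 2$ or $w\ge 3$.

Let $t(\beta)=1$. Then $U$ is the first exceptional curve, so the
subbranches are contractible. Moreover,
\begin{equation}
\label{eq-descend}
c(\beta)=\sigma\ge c(\beta_i),\qquad
a(U)=1-c(\beta)+a(C)\ge a(C).
\end{equation}
If also $w=2$, then by \eref{eq-rec} there is exactly one subbranch
$\beta_1$, and it satisfies $t(\beta_1)=1$, $e(\beta_1)=0$. If its
root is black, then $\beta_1$ is heavy, and we conclude by induction
and \eref{eq-descend}. If its root is white, then $\beta_1$ has a
heavy subbranch by \eref{eq-e}. This subbranch is contractible
because $t(\beta_1)=1$. We conclude by induction, using
\eref{eq-descend} for both $\beta$ and $\beta_1$.
\end{proof}

\begin{lemma}
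\label{free}
Suppose that a tree $T$ is obtained from a curve of self-intersection
$0$ or $-1$ by blowing up points, each of which lies on only one
component. Then $\delta(T)\le 0$. If the initial curve is white, then
$\delta(T)\le -1$.
\end{lemma}
\begin{proof}
In each connected component of the black part take the curve which
appeared last. Its self-intersection is $\le -2$, so some point on it
was blown up. The resulting curve still meets it, and hence is white.
Different components give different white curves, and none of these
is the initial curve.
\end{proof}

\section{Ruled surfaces}

\begin{proposition}
\label{ruled}
Let $(X,B)$ be an anti-nef pair. If $X$ is klt and has a ruling, then
$\delta(X)\le 8$.
\end{proposition}

We begin with two lemmas. They hold for any ruling of $W$, whether or
not it factors through $X$.

\begin{lemma}
\label{satellite}
Let $W\to W'$ be a birational morphism over the base of the ruling
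onto a smooth surface. Let $x\in W'$ be a point of multiplicity $m$
on its fiber, and let $F$ be the corresponding fiber of $W$. If the
preimage of $x$ is a tree of positive excess, then
$b(F)\ge 1-1/(2m)$.
\end{lemma}
\begin{proof}
Every curve over $x$ has multiplicity $\ge m$ in $F$. By
Lemma~\ref{free} a common point of two such curves is blown up. This
gives a component of multiplicity $\ge 2m$, and we apply
\eref{eq-mult}.
\end{proof}

\begin{lemma}
\label{mass}
Let $\beta$ be a contractible branch of the support of a fiber $F$ at
a component $C$. Then $\mu(\beta)=m_C\,c(\beta)$.
\end{lemma}
\begin{proof}
The divisor $C+Z_\beta$ is the total transform of the image of $C$.
This image is a smooth rational curve, so $(K_W+C)\cdot Z_\beta=0$.
Intersecting $K_W+\Theta+N=0$ with $Z_\beta$, we obtain
\[
H\cdot Z_\beta=t(\beta)\,a(C)+1-a(U)=c(\beta).
\]
Finally, the part of $F$ supported on $\beta$ is $m_CZ_\beta$.
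\end{proof}

\begin{proof}[Proof of Proposition~\ref{ruled}]
All black curves are vertical. Let $T_F$ be the support of a fiber
$F$ of $W$, and put $d(F):=\delta(T_F)+1$. Then
\[
\delta(X)=\sum\nolimits_F d(F)-2,
\]
and $d(F)\le 4$ by Proposition~\ref{tree}.

Fix a component $V$ of $F$, and contract $(-1)$-curves of the fiber
other than $V$ as long as possible. At the end either the fiber is
smooth, or $V$ is its only $(-1)$-curve. In the second case $m_V\ge
2$, because the canonical divisor has degree $-2$ on the fiber, and
$V$ meets at most two other components. Thus at most two branches of
$T_F$ at $V$ are not contractible, and all of them are contractible
if $m_V=1$.

If $b(F)<1/2$, then $F$ is reduced. Taking a white component as the
initial curve in Lemma~\ref{free}, we get $d(F)\le 0$.

We claim that $d(F)\ge 3$ implies $b(F)\ge 3/4$. Take $V$ with three
heavy branches. If $m_V\ge 2$, then one of them is contractible, and
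the claim follows from Lemma~\ref{satellite}. If $m_V=1$, then
$3g(a(V))\le 2$ by Lemma~\ref{contractible} and \eref{eq-vertex}.
Hence $a(V)<1/4$, and the claim follows again.

By \eref{eq-base} at most four fibers have $d(F)>0$. If there are
four, then each has $d(F)\le 2$. In any case at most two have
$d(F)\ge 3$. Therefore $\sum d(F)\le 10$.
\end{proof}

\section{Log surfaces}
This section is devoted to the proof of the following theorem.

\begin{theorem}[Two-dimensional case]
\label{main}
Let $(X,B)$ be a projective log surface such that
\begin{enumerate}
\item[(i)] $K_X+B$ is lc;
\item[(ii)] $-(K_X+B)$ is nef.
\end{enumerate}
Then $n(X)\le\rho(X)+15$.
\end{theorem}

\begin{examples}
(i) Let $A$ be an abelian surface with $\rho(A)=1$, and let
$X=A/\pm1$, $B=0$. Then $K_X\sim 0$, $\rho(X)=1$ and $n(X)=16$. So
the constant $15$ is optimal.

(ii) There are toric log del Pezzo surfaces with $n(X)=\rho(X)$
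arbitrarily large \cite[Sect.~4]{LX}. So the coefficient of $\rho(X)$
is optimal too.
\end{examples}

The plan is to contract $X$ either to a ruled surface or to a surface
$X_0$ of Picard number one. In the second case we have to count the
points of $X_0$ with positive excess. If the boundary has a component
with coefficient one, we place all smooth points of this kind on that
component. Otherwise we distribute them among the fibers of an
auxiliary ruling.

\parag
\label{rank-one}
In the situation of \eref{setup}, let $X\to X_0$ be a birational
morphism onto a klt surface with $\rho(X_0)=1$. For $x\in X_0$ let
$T_x\subset W$ be the reduced exceptional divisor over $x$. Since
$X_0$ has rational singularities, $T_x$ is empty or a negative
definite tree. Put $\delta_x:=\delta(T_x)$, with $\delta_x:=0$ if
$T_x$ is empty. Then
\begin{equation}
\label{eq-sum}
\delta(X)=\sum_{x\in X_0}\delta_x-1.
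\end{equation}

To prove Theorem~\ref{main} we consider two cases:
\begin{enumerate}
\item[(A)] $(X,B)$ is not klt;
\item[(B)] $(X,B)$ is klt.
\end{enumerate}

\begin{lemma}
\label{tiger}
Let $(X,B)$ be an anti-nef pair such that $X$ is klt and $B$ has a
component $S$ with coefficient $1$. Then $\delta(X)\le 10$.
\end{lemma}
\begin{proof}
There is an extremal ray $R$ with $S\cdot R>0$. It is negative for
the lc divisor $K_X+B-S$, so it can be contracted. Suppose that the
contraction is birational. The contracted curve meets $S$ and is
different from $S$. Since $-(K_X+B)$ is nef, the image of the pair is
again anti-nef. The new surface is klt, because the boundary passes
through the image of the contracted curve.

We repeat this step. If we reach a ruling, then
Proposition~\ref{ruled} applies. Otherwise we get a morphism $X\to
X_0$ as in \eref{rank-one}, which is an isomorphism over the
complement of the image $S_0$ of $S$. The divisor $-K_{X_0}$ is
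ample. By Theorem~\ref{four} the points outside $S_0$ contribute at
most $4$ to the sum in \eref{eq-sum}.

The curve $S_0$ is at worst nodal, since $(X_0,S_0)$ is lc. By
adjunction,
\[
2p_a(S_0)-2\le (K_{X_0}+S_0)\cdot S_0\le 0.
\]
So $S_0$ has at most one singular point. It contributes at most $3$
by Proposition~\ref{tree}.

Let $x$ be a smooth point of the curve $S_0$ with $T_x\ne\emptyset$.
Some function on $X_0$ near $x$ restricts to a local parameter of
$S_0$, and its pull-back vanishes along $T_x$. Hence $T_x$ is a
branch attached to the proper transform $S_W\subset W$ of $S$. Let
$U_x$ be its root. Since $a(S_W)=0$, we have $c(T_x)=1-a(U_x)\le 1$.
So $\delta_x\le 2c(T_x)$ by Lemma~\ref{weights}. On the other hand,
\[
\sum\nolimits_x c(T_x)\le (\Theta-S_W)\cdot S_W\le
-(K_W+S_W)\cdot S_W\le 2.
\]
Thus these points contribute at most $4$, and
$\delta(X)\le 4+3+4-1$.
\end{proof}

\parag
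Consider case (A). We define an extraction $Y\to X$ as follows. If
$X$ has non-klt points, we extract one divisor of log discrepancy
zero over each of them. If $X$ is klt and $\lfloor B\rfloor=0$, we
extract one divisor of log discrepancy zero for $(X,B)$. Otherwise we
put $Y=X$. By Proposition~\ref{connect} at most two curves are
extracted, so $\delta(X)\le\delta(Y)+4$.

The crepant pull-back $(Y,B_Y)$ is anti-nef, and $\lfloor B_Y\rfloor$
is non-zero and contains the exceptional locus. In particular, $Y$ is
klt. Lemma~\ref{tiger} gives $\delta(X)\le 14$.

\parag
\label{case-B}
Consider case (B). If $K_X\equiv 0$, we use
Proposition~\ref{trivial}. Otherwise $K_X$ is not pseudo-effective,
and we run the $K_X$-MMP. By Proposition~\ref{ruled} we may assume
that it ends with a log del Pezzo surface $X_0$ of Picard number one.
By Theorem~\ref{four} we may also assume that $X\ne X_0$.

If $X_0\not\simeq\PP^2$, let $W_0\to X_0$ be the minimal resolution
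and let $\Sigma$ be the singular locus of $X_0$. If
$X_0\simeq\PP^2$, let $\Sigma$ consist of one point $x$ with
$T_x\ne\emptyset$, and let $W_0$ be its blow-up. In both cases $W\to
X_0$ factors through $W_0$. The rational surface $W_0$ has a ruling,
which induces a ruling of $W$.

By Proposition~\ref{tree}, $\delta_x\le 2$ for all $x$. So
Theorem~\ref{four} gives
\begin{equation}
\label{eq-Sigma}
\sum_{x\in\Sigma}\delta_x\le 8.
\end{equation}
Call a point $x\in X_0\setminus\Sigma$ \textit{marked} if
$\delta_x>0$. We regard marked points as points of $W_0$. For a fiber
$F$ of $W$, let $s(F)$ be the sum of the numbers $\delta_x$ over the
marked points on the corresponding fiber $F_0$ of $W_0$.

Since $-K_{X_0}$ is ample, a component of a reducible fiber $F_0$ is
either contracted to $\Sigma$ or is a $(-1)$-curve. Hence, if a
marked point lies on two components of $F_0$, then $F_0$ is the sum
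of two $(-1)$-curves. We call such a point \textit{nodal}. A fiber
contains at most one nodal point.

\begin{lemma}
\label{marked}
In the notation of \eref{case-B} we have $s(F)\le 4$. Moreover,
\[
s(F)\le\begin{cases}
0&\text{if}\ b(F)<1/2,\\
2&\text{if}\ b(F)<3/4,\\
3&\text{if}\ b(F)=3/4.
\end{cases}
\]
\end{lemma}
\begin{proof}
Let $x\in F_0$ be a marked point. By Lemma~\ref{satellite} we have
$b(F)\ge 1/2$, and $b(F)\ge 3/4$ if $x$ is nodal. If $x$ is not
nodal, then $T_x$ is a heavy contractible branch attached to a
component $C$ of $F$. By Lemmas~\ref{contractible} and~\ref{mass},
\begin{equation}
\label{eq-mass-1}
\mu(T_x)\ge g(a(C))>1/2.
\end{equation}

Now let $\delta_x=2$, where $x$ may be nodal. Take a component $V$ of
$T_x$ with three heavy branches. In the sequence of blow-ups $W\to
W_0$, the curve $V$ appears over a point which lies on $r$ components
of the fiber, where $r=1$ or $2$. Clearly, $m_V\ge r$. All but at
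most $r$ branches of $T_x$ at $V$ arise from later blow-ups over
points of $V$ lying on no other component. These branches are
contractible, and they are also branches of the whole fiber. At least
$3-r$ of them are heavy. Therefore
\begin{equation}
\label{eq-mass-2}
\mu(T_x)\ge r(3-r)\,g(a(V))=2g(a(V))>1.
\end{equation}
Thus $\mu(T_x)>\delta_x/2$ for every marked point, except possibly
for one nodal point with $\delta_x=1$. Since $\mu(F)=2$, we get
$s(F)\le 3+1$.

Suppose that $b(F)\le 3/4$, that is, $a(E)\ge m_E/4$ for all
$E\subset F$. Then $\delta_x=2$ is impossible. Indeed, take $V$ and
$r$ as above. If $r=1$, then $a(V)\ge 1/4$, and the branches of $T_x$
at $V$ satisfy
\[
\sum c(\beta_i)\ge \tfrac56+\tfrac56+\tfrac12>2.
\]
If $r=2$, then $a(V)\ge 1/2$, and
\[
\sum c(\beta_i)\ge 1+\tfrac12+\tfrac12=2.
\]
Both contradict the strict form of \eref{eq-vertex}. So all marked
points have $\delta_x=1$. By \eref{eq-mass-1} those which are not
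nodal have mass $\ge 5/6$, and so there are at most two of them. A
nodal point can occur only if $b(F)=3/4$.
\end{proof}

\parag
We can now finish the proof of Theorem~\ref{main}. We claim that
$\sum s(F)\le 8$. By \eref{eq-base} and Lemma~\ref{marked} at most
four fibers have $s(F)>0$.
\begin{itemize}
\item
If there are at most two, the sum is at most $4+4$.
\item
If there are three and one of them has $b(F)>3/4$, then the other two
have $b(F)<3/4$. The sum is at most $4+2+2$.
\item
If there are three and all have $b(F)\le 3/4$, then at least one has
$b(F)<3/4$. The sum is at most $3+3+2$.
\item
If there are four, then all have $b(F)=1/2$. The sum is at most
$2+2+2+2$.
\end{itemize}
Together with \eref{eq-sum} and \eref{eq-Sigma} this gives
$\delta(X)\le 8+8-1=15$. \qed

\begin{corollary}
If $X$ is a log del Pezzo surface, then the topological Euler
characteristic of its smooth locus is at least $-13$.
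\end{corollary}
\begin{proof}
This Euler characteristic equals $\rho(X)+2-n(X)$.
\end{proof}

\section{Higher dimensional case}
C.~Jiang found Fano threefolds of Picard number one with arbitrarily
many terminal points, see \cite[Sect.~5]{LX}. This is why the
questions of Liu and Xie concern non-terminal points and
singularities of codimension two. As in his example, our
singularities correspond to the roots of a binary form of large
degree.

\begin{theorem}[Higher dimensional case]
\label{higher}
Fix $d\ge 3$. There are $\QQ$-factorial klt Fano varieties $X$ of
dimension $d$ with $\Cl(X)\simeq\ZZ$ having
\begin{enumerate}
\item[(i)]
arbitrarily many isolated non-terminal singular points.
\end{enumerate}
There are also such varieties having
\begin{enumerate}
\item[(ii)]
arbitrarily many irreducible components of codimension two in the
singular locus.
\end{enumerate}
\end{theorem}
\begin{proof}
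Let $R=\CC[y_1,\dots,y_{d+2}]/(f)$ be a positively graded factorial
ring, and put $X:=\Proj R$. Assume that $\Spec R$ is klt outside the
origin, and that $\CC^*$ acts on it freely in codimension one. Then
the punctured cone is a principal $\CC^*$-bundle over $X$ outside a
subset of codimension two. Hence $\Cl(X)$ is generated by the ample
$\QQ$-Cartier class $\mathcal O(1)$, and
\[
\mathcal O(-K_X)\simeq\mathcal O(q),\qquad q:=\sum\deg y_i-\deg f.
\]
Locally, $X$ is the quotient of a slice by a cyclic group acting
freely in codimension one, so $X$ is klt. It remains to find suitable
rings with $q>0$.

(i) Take $k\ge 2$ prime to $d$, and put
\[
f=x_1^d+\dots+x_d^d-u^k+v^k,\qquad \deg x_i=k,\quad \deg u=\deg v=d.
\]
The cone has an isolated hypersurface singularity of dimension $\ge
4$, so $R$ is factorial \cite[XI, 3.14]{Gr}. Points with non-trivial
stabilizer lie in $\{u=v=0\}$ or in $\{x_1=\dots=x_d=0\}$. These sets
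have codimensions $2$ and $d$ in the cone. We have $q=2d$.

The second set gives $k$ points of $X$. At each of them $X$ has the
isolated quotient singularity
$\frac1d(k,\dots,k)\simeq\frac1d(1,\dots,1)$. Its blow-up is crepant,
so it is not terminal.

(ii) Take an odd $k\ge 3$. In the variables
$x,y,z,u,v,t_1,\dots,t_{d-3}$ put
\begin{gather*}
f=x^2+y^2z-u^k+v^k,\\
\deg x=k,\quad \deg y=1,\quad \deg z=2k-2,\quad
\deg u=\deg v=\deg t_i=2.
\end{gather*}
The element $y\in R$ is prime, and $R[1/y]$ is a localization of a
polynomial ring. So $R$ is factorial by Nagata's criterion.

The equations $v=u-z=t_1=\dots=t_{d-3}=0$ cut out the Du Val
singularity $x^2+y^2z=z^k$. Rational singularities are preserved by
deformations \cite{El}. Hence the Gorenstein variety $\Spec R$ is
canonical near the origin, and so everywhere.

Points with stabilizer of even order form the set
$\{x=y=u^k-v^k=0\}$, which has codimension two in the cone. All other
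points with non-trivial stabilizer lie on the $z$-axis. We have
$q=k+2d-3>0$.

For each root of unity $\zeta$ with $\zeta^k=1$, the equations
$x=y=u-\zeta v=0$ define a subvariety of codimension two in $X$. Over
its general point the cone is smooth, and the stabilizer is $\pm1$,
acting by $-1$ on the two normal directions. Thus $X$ has transversal
$A_1$-singularities along these $k$ subvarieties.
\end{proof}

\section{Appendix}
Here we treat the case which was postponed in \eref{case-B}.

\begin{proposition}
\label{trivial}
Let $X$ be a klt surface with $K_X\equiv 0$. Then $\delta(X)\le 15$.
If $K_X\not\sim 0$, then $\delta(X)\le 13$.
\end{proposition}
\begin{proof}
By abundance, $K_X$ has finite order $I$ in $\Cl(X)$. Let $X'\to X$
be the associated cyclic cover of degree $I$. Then $X'$ is an abelian
surface or a K3 surface with Du Val singularities. A smooth K3
surface contains at most $16$ disjoint smooth rational curves
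\cite{Ni}. So $n(X)\le 16$ and $\delta(X)\le 15$ if $I=1$.

Assume that $I\ge 2$, and put $\rho:=\rho(X)$. Then $p_g(X)=0$, so
the topological Euler characteristic satisfies $\chi(X)\le\rho+2$.
Let $i_x$ be the Cartier index of $K_X$ at $x$. The point $x$ has
$I/i_x$ preimages. Hence
\[
0\le\frac{\chi(X')}I=\chi(X)-\sum_x\left(1-\frac1{i_x}\right).
\]
Let $n_1$ and $n_2$ be the numbers of points of $X$ which have
singular preimages and satisfy $i_x=1$ and $i_x\ge 2$, respectively.
Let $n_3$ be the number of singular points with smooth preimages. A
point of the last kind is a cyclic quotient singularity of order
$i_x$. Since the singularity of order two is Gorenstein, we have
$i_x\ge 3$ there. Therefore
\[
\tfrac12n_2+\tfrac23n_3\le\rho+2.
\]
The surface $X'$ has at least $2n_1+n_2$ singular points, and
$\rho(X')\ge\rho$. Its minimal resolution has Picard number at most
$20$. So $2n_1+n_2+\rho\le 20$, and
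\[
\delta(X)=n_1+n_2+n_3-\rho\le n_1+\tfrac14n_2+\tfrac12\rho+3\le 13.
\qedhere
\]
\end{proof}

\end{document}
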